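\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RP}{\mathbb RP}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Knaster's problem for four points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leaving aside two configurations, we find all four-point subsets of $S^2$ that can be rotated into a level set of every continuous function. They are the rectangles on a great circle and the sets of four vertices of a regular pentagon. In particular, Dyson's table conjecture fails for every square that does not lie on a great circle.
\end{abstract}

\maketitle

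\section{Introduction}

Call a finite set $Q\subset S^2$ a \emph{Knaster set} if every continuous function $f:S^2\to\mathbb R$ is constant on $\rho Q$ for some rotation $\rho\in SO(3)$. Floyd~\cite{flo} proved that all three-point sets have this property, which settled a case of Knaster's problem~\cite{kna}. A Knaster set has to lie on a circle, because the level sets of a linear function are circles. Makeev~\cite{mak} suggested that for four points there is no other restriction.

\begin{con}
\label{makeev}
Any four points of a circle in $S^2$ form a Knaster set.
\end{con}

This is true for a square on a great circle (Dyson~\cite{dys}), for any rectangle $\{\pm a,\pm b\}$ on a great circle (Livesay~\cite{liv}), and for four vertices of a regular pentagon (Makeev~\cite{mak}). The paper of Griffiths~\cite{gri} is sometimes quoted for arbitrary rectangles, but its intersection number calculations contain errors, see~\cite{mat}.

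Karasev~\cite{kar} disproved Conjecture~\ref{makeev}. His quadrangles lie on a great circle and are almost degenerate: two vertices are opposite, and the other two are sufficiently close to one of them. He also obtained a partial result on Makeev's planar conjecture, that every smooth simple closed curve contains a similar copy of every cyclic quadrangle. The planar conjecture has since been proved, by Akopyan and Avvakumov~\cite{aa} for convex curves and by Greene and Lobb~\cite{gl} in general. On the sphere we know of no counterexamples besides Karasev's. Even the following special case, which goes back to~\cite{dys} and is called the table problem, is listed as open in~\cite{mat,ns1,ns2}.

\begin{con}
\label{table}
The vertices of any square inscribed in $S^2$ form a Knaster set.
\end{con}

Naseri Sadr~\cite{ns1} proved the assertion of Conjecture~\ref{table} for even functions.

We decide Conjecture~\ref{makeev} for all quadrangles but two. Call $Q$ \emph{exceptional} if it consists of four vertices of a regular hexagon inscribed in a great circle and is not a rectangle. Up to rotation there are exactly two exceptional sets, and we do not know whether they are Knaster sets.

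\begin{thm}
\label{main}
A non-exceptional four-point set $Q\subset S^2$ is a Knaster set if and only if one of the following holds:

1) $Q$ is a rectangle on a great circle;

2) $Q$ consists of four vertices of a regular pentagon.

For every other non-exceptional $Q$ there is a polynomial that is non-constant on all the sets $\rho Q$, $\rho\in SO(3)$.
\end{thm}

For circles that are not great the answer is therefore complete, and only the pentagon survives. In particular, Conjecture~\ref{table} is false for every size not covered by Dyson's theorem.

\begin{thm}
\label{no-table}
For every $d\in(0,\sqrt2)$ there is a polynomial on the unit sphere $S^2$ that does not take equal values at the four vertices of any inscribed square with side $d$.
\end{thm}

Quadrangles with two opposite vertices are treated in Section~\ref{opposite}. There we split the function into even and odd parts, as in~\cite{kar}. For the other quadrangles we start from a function with finitely many solutions and remove the solutions in pairs. This plan is that of the Whitney trick and of its equivariant version due to Mabillard and Wagner~\cite{mw}. Their arguments need large codimension and do not apply to graphs of functions, so in Sections~\ref{labels}--\ref{cancellation} we prove a cancellation lemma by a different method. The starting function is constructed in Section~\ref{initial} by perturbing a degenerate one; a perturbation of this kind was recently used for equipartitions by Sober\'on~\cite{sob}.

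\section{The quadrangles with two opposite vertices}
\label{opposite}

\begin{lem}
\label{antipodal}
Let $Q=\{q_1,q_2,q_3,-q_1\}$ be four points of a great circle. If $Q$ is neither a rectangle nor exceptional, then it is not a Knaster set.
\end{lem}

\begin{proof}
The image of $Q$ in $\RP^2$ is a set $T$ of three distinct points of a projective line. They do not divide the line into equal parts, so the rotations preserving $T$ do not act transitively on it. Let $T_1\ne T$ be the orbit of the image of $q_1$.

Take a generic odd polynomial $h$ of large degree, and let $L\subset\RP^2$ be its zero set. The condition $\rho T\subset L$ consists of three independent equations on $SO(3)$, so $L$ contains finitely many triples $\rho T$. They are pairwise disjoint. Indeed, two triples with one common point depend on four parameters and give five equations, and two triples with two common points depend on three parameters and give four equations. Hence there is an even continuous function $k$ that equals $1$ on $\rho T_1$ and $0$ on $\rho(T\setminus T_1)$ whenever $\rho T\subset L$. Put
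$$
f_N=k+h-Nh^2 .
$$
Suppose that $f_N$ is constant on $\rho_NQ$ for arbitrarily large $N$. Comparing the values at the opposite vertices we get $h(\rho_Nq_1)=0$. Then for $i=2,3$
$$
k(\rho_Nq_i)-k(\rho_Nq_1)=Nh(\rho_Nq_i)^2-h(\rho_Nq_i)\ge-\frac1{4N}.
$$
The left side is bounded, so $h(\rho_Nq_i)\to0$. A limit point $\rho$ of the sequence $\rho_N$ thus satisfies $\rho T\subset L$ and $k\ge1$ on $\rho T$. This contradicts the choice of $k$.
\end{proof}

\section{Level copies and their labels}
\label{labels}

For one family of quadrangles we shall have to pass to even functions, so we consider two settings at once. Either $\mathcal S=S^2$ and $\Omega\subset\mathcal S$ is a circle, or $\mathcal S=\RP^2$ and $\Omega$ is a projective line. Two points of $\mathcal S$ are \emph{independent} if they span different lines in $\mathbb R^3$. The images of two independent points determine a rotation up to finitely many choices.

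Let $Q=\{q_1,\dots,q_4\}\subset\Omega$ consist of pairwise independent points. A \emph{copy} is a set of the form $\rho Q$.

\begin{defn}
A point $y\notin P$ is a \emph{neighbor} of a copy $P$ if $y$ and some three vertices of $P$ form a copy. Let $X(P)$ be the union of $P$ and its neighbors. Put $X=X(Q)$ and $Y=X\setminus Q$.
\end{defn}

The set $Y$ is a finite subset of $\Omega$. For most quadrangles, and for squares, it is empty. In Sections~\ref{labels}--\ref{initial} we make two assumptions.
\begin{itemize}
\item[(H1)] Every point of $Q$ is independent of every other point of $X$.
\item[(H2)] No five-point set contains three copies.
\end{itemize}

All functions will be smooth. A copy is \emph{level} if $f$ is constant on it. A \emph{zero} is a rotation $\rho$ for which $\rho Q$ is level, that is, a zero of the map
$$
F:SO(3)\to\mathbb R^3,\qquad F(\rho)=\bigl(f(\rho q_i)-f(\rho q_1)\bigr)_{i=2,3,4}.
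$$
If $Q$ has symmetries, then several zeros represent the same level copy.

\begin{defn}
A function $f$ is \emph{regular} if at every zero $\rho$ the differential $dF$ is invertible and $f(\rho y)\ne f(\rho q_1)$ for all $y\in Y$. The \emph{sign} of the zero is the sign of $\det dF$, for a fixed orientation of $SO(3)$. Its \emph{label} is the set $\{y\in Y: f(\rho y)>f(\rho q_1)\}$.
\end{defn}

We call a modification of a regular function \emph{harmless} if the result is regular and its zeros are the old ones, displaced by less than any bound given in advance, with the same signs and labels. Sufficiently $C^1$-small perturbations are harmless.

General position is used in the following form. Let $C\subset\mathcal S$ be closed, and let a function $\chi\ge0$ vanish exactly on $C$. Add to $f$ the product of $\chi$ and a small polynomial of large fixed degree, even if $\mathcal S=\RP^2$. This preserves $f|_C$, while the values at any bounded number of distinct points outside $C$ vary freely. Consider a manifold of point configurations and $k$ linear equations on the values of $f$ at these points, which are independent as equations on the free values. By Sard's theorem, for almost every perturbation the equations hold transversally. In particular they have no solution if the dimension is less than $k$. Our sets of configurations are semialgebraic, so they are finite unions of manifolds.

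\section{Changing the function near an arc}
\label{arc}

Let $C\subset\mathcal S$ be a finite union of closed circular arcs, on which the values of $f$ are to be preserved. Let $\Gamma\subset C$ be a closed circular arc that is \emph{short}: it contains no antipodal pair, and no copy has two vertices on it. Fix $H>0$. A copy is \emph{dangerous} if it has a vertex on $\Gamma$ and $f$ takes a common value from $[-H,H]$ at its other three vertices.

Only dangerous copies prevent us from changing $f$ near $\Gamma$ at will within $[-H,H]$. The next lemma gets rid of them by pushing the common value out of this range.

\begin{lem}
\label{clear}
Let $f$ be regular, and let $\mathcal A$ be a family of dangerous copies with the following properties.
\begin{itemize}
\item[(i)] $\mathcal A$ contains all level copies that meet $\Gamma$, and all dangerous copies with at least three vertices in $C$.
\item[(ii)] Either $\mathcal A=\emptyset$, or $\mathcal A=\{\alpha(s)Q:s\in J\}$. In the second case $\alpha:I\to SO(3)$ is a smooth embedded arc with $\alpha(I)Q\subset C$, the set $J=\{s:\alpha(s)q_4\in\Gamma\}$ is a segment in the interior of $I$, and the two equations
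\begin{equation}
\label{triple}
f(\rho q_1)=f(\rho q_2)=f(\rho q_3)
\end{equation}
hold along $\alpha$ and have independent differentials there.
\end{itemize}
Then there is a harmless modification, preserving $f|_C$ and changing $df$ at the points of $C$ arbitrarily little, after which all dangerous copies belong to $\mathcal A$.

Suppose the resulting function is then altered in a sufficiently small neighborhood $N$ of $\Gamma$, so that its new values on $N$ lie in $[-H,H]$. Then every level copy meeting $N$ has the form $\alpha(s)Q$, and there are no such copies if $\mathcal A=\emptyset$.
\end{lem}

\begin{proof}
Call a dangerous copy \emph{extra} if it is not in $\mathcal A$. By (ii) and the implicit function theorem there are no extra copies near $\mathcal A$. By (i) and compactness there are then no extra copies near the set of copies with at least three vertices in $C$. All this, together with (i) and (ii), persists under $C^1$-small perturbations preserving $f|_C$.

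\emph{Step 1: general position.} Let $X^+$ be the union of $X$ and all copies with at least two vertices in $X$. This is a finite set. Consider the surfaces $\Sigma_i=\{\rho:\rho q_i\in\Gamma\}$ and the maps $\pi_r:\Sigma_i\to\mathcal S$, $\pi_r(\rho)=\rho r$. Write an extra copy as
$$
P=\rho Q=T\cup\{x\},\qquad x=\rho q_i\in\Gamma,\qquad f|_T=t.
$$
We claim that after a generic perturbation preserving $f|_C$ every extra copy has the following properties.
\begin{itemize}
\item[(a)] The two equations expressing that $f|_T$ is constant hold transversally on $\Sigma_i$, the point $x$ is interior to $\Gamma$, and $|t|<H$. The maps $\pi_r$ for $r\in X\setminus\{q_i\}$ are local diffeomorphisms at $\rho$.
\item[(b)] The points of $\rho X^+$ independent of $x$ lie outside $C$, so that $\rho X^+\cap\Gamma=\{x\}$. Two points of $\rho X^+\setminus\{x\}$ carry different values of $f$ unless both are in $T$.
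\item[(c)] If $p\in\rho X\setminus\{x\}$ and a copy $P'$ meets $P\cup\{p\}$ exactly in $p$, then $P'$ has two vertices outside $C\cup\{p\}$ with different values of $f$.
\end{itemize}

At most one point of $T$ is in $C$, so the two equations are independent. Their solutions are therefore transversal and avoid any given subset of $\Sigma_i$ of dimension at most $1$. Let $r$ be independent of $q_i$. For fixed $x$ the point $\rho r$ runs over a circle centered at $x$, and this circle shares an arc with $C$ only for finitely many $x$. Thus $\dim\pi_r^{-1}(C)\le1$. The map $\pi_r$ is singular only when $\Gamma$ is perpendicular at $x$ to the geodesic through $x$ and $\rho r$, which again defines a set of dimension at most $1$. By (H1) these remarks apply to all $r\in X\setminus\{q_i\}$. Now all points of $\rho X^+\setminus\{x\}$, except possibly $-x$, are outside $C$. So each of the equalities $t=\pm H$, and each equality forbidden in (b), would be a third independent equation on a surface. This proves (a) and (b).

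For (c), suppose that exactly $j$ points of $P'\setminus\{p\}$ are in $C$. By the same remark about circles, such copies $P'$ form a set of dimension at most $3-j$ if $j\le2$, and at most $1$ if $j=3$. Where $\pi_r$ is nonsingular, the point $p=\rho r$ determines $\rho$ up to finitely many choices. So the same bounds hold for the pairs $(P,P')$. If (c) fails, we have two equations on $T$ and, for $j\le2$, another $2-j$ equations on the vertices of $P'$ outside $C\cup\{p\}$. These vertices are not in $T$, so the equations are independent. Their number exceeds the dimension in every case, and the claim is proved.

By (a) and compactness there are finitely many extra copies, and their number is stable under small perturbations preserving $f|_C$. It is enough to remove one of them, $P$, by a harmless modification that creates no new dangerous copies. The copy $P$ is not level by (i). We assume $f(x)<t$, the other case being symmetric.

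Let $E$ be either $T$ or a set $\{y\}$, where $y$ is a neighbor of $P$. Then:
\begin{itemize}
\item[$(*)$] every copy $P'$ that meets $E$ and has at most two vertices in $P$ has two vertices outside $\Gamma\cup E$ with different values of $f$.
\end{itemize}
If $P'$ meets $P\cup E$ in one point, this is (c). Otherwise $P'\subset\rho X^+$, and $P'\setminus(E\cup\{x\})$ has at least two points, one of them outside $P$. Then (b) applies.

\emph{Step 2: raising the neighbors.} Let $y$ be a neighbor of $P$ with $f(y)>t$. Add to $f$ a nonnegative bump, supported near $y$ and away from $C$, so that $f(y)$ becomes greater than $3H$. A copy through $y$ either is covered by $(*)$, or contains a point of $T$, where the value is less than $f(y)$. The copies through $y$ form a compact set. Hence, if the support is small enough, every copy meeting it has two vertices outside $\Gamma$ whose values stay different while the bump grows from zero to its full height. Such a copy is never level or dangerous.

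So the level copies and the dangerous copies do not change. Neither do the labels, because a neighbor reaching the value of its level copy would produce a level copy meeting the support. Restore general position by a small perturbation, which moves $P$ slightly, and pass to the next neighbor. At the end every neighbor $y$ of $P$ satisfies
\begin{equation}
\label{gap}
f(y)<t\quad\text{or}\quad f(y)>3H.
\end{equation}

\emph{Step 3: raising the triple.} Choose an open disc $D\subset\Sigma_i$ around $\rho$ on which the three maps $\pi_{q_j}$, $j\ne i$, are embeddings with disjoint images outside $C$, and in which $\rho$ is the only solution of the two equations. Take a function $0\le b\le2H$ on $D$ with very small support and $b(\rho)=2H$. On each $\pi_{q_j}(D)$ add $b\circ\pi_{q_j}^{-1}$ to $f$.

The copies close to $P$ do not become level, since $f(x)<t$. On $D$ the three values receive the same increment. So they are still equal only at $\rho$, where they are now $t+2H>H$. Thus no copy close to $P$ is dangerous any more.

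Any other copy meeting $T$ either is covered by $(*)$, or contains a neighbor $y$ of $P$ and a point of $T$. In the second case $f(y)\notin[t,t+2H]$ by~\eqref{gap}. As in Step~2, compactness shows that for a small enough support the modification is harmless and creates no dangerous copies. Induction on the number of extra copies now proves the first assertion.

For the second assertion, note that for small $N$ a level copy meeting $N$ has three vertices outside $N$, where the function has not been altered. Their common value is in $[-H,H]$. As $N$ shrinks, such copies can accumulate only at dangerous copies, that is, at $\mathcal A$. Near $\alpha(J)$ all solutions of~\eqref{triple} lie on $\alpha$.
\end{proof}

\section{Cancellation of two level copies}
\label{cancellation}

First we show that the function can be given a prescribed form near a level copy.

\begin{lem}
\label{germ}
Let $\rho$ be a zero of a regular function $f$, and suppose that $\rho Q$ misses $X(P)$ for all other level copies $P$. Let $\varphi$ be a function defined near $\rho Q$ and equal to $f$ on $\rho Q$, for which $\rho$ is a nondegenerate zero of the same sign. Then a harmless modification, supported arbitrarily close to $\rho Q$ and moving no zero, makes $f=\varphi$ near $\rho Q$.
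\end{lem}

\begin{proof}
Identify $T_\rho SO(3)$ with $\mathbb R^3$ by left translation. The differential of $\rho\mapsto f(\rho q_i)$ can be any vector $a_i\in q_i^\perp$, and
$$
\det dF=\langle w,a_4-a_1\rangle,\qquad w=(a_2-a_1)\times(a_3-a_1).
$$
This is a non-constant affine function of $a_4$ unless $w\times q_4=0$.

The condition $w\times q_4=0$ has codimension at least $2$ in the space of triples $(a_1,a_2,a_3)$. Indeed, if $w\ne0$, it forces the three numbers $\langle a_i,q_4\rangle$ to coincide. If $w=0$, the three points are collinear. Then $a_1=a_2$, or $a_1,a_2\in q_3^\perp$, or $a_3$ is determined by $a_1$ and $a_2$. Hence the remaining triples form a connected dense open set. Over each of them the vectors $a_4$ giving a prescribed sign of $\det dF$ fill a half-plane. So the open set of quadruples $(a_i)$ with a prescribed sign is connected.

Suppose first that $d\varphi$ is close to $df$ on $\rho Q$. Replace $f$ by $f+\chi_r(\varphi-f)$, where $\chi_r$ equals $1$ near $\rho Q$, is supported in the $r$-neighborhood of $\rho Q$, and has $|d\chi_r|\le2/r$. The $C^1$-norm of the change is at most a constant times $\max_{\rho Q}|d\varphi-df|+O(r)$. On a small ball around $\rho$, independent of $r$, the new differential of $F$ thus stays close to the old invertible map $dF(\rho)$. So $\rho$ is the only zero in this ball. The $C^0$-norm of the change is $O(r)$, and nothing changes near the other level copies. For small $r$ there are therefore no new level copies.

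The closeness required here depends only on $\|dF(\rho)^{-1}\|$. In the general case join the two quadruples by a path on which $\det dF\ne0$, and make finitely many such steps.
\end{proof}

Call a vector $\omega\in\mathbb R^3=\mathfrak{so}(3)$ \emph{allowed} if it lies in no plane spanned by two independent points of $X$. A \emph{track} is a path $\alpha(s)=\rho\exp(s\omega)$, $0\le s\le\ell$, with allowed $\omega$, whose extension to $[-\ell,2\ell]$ has two properties:
\begin{itemize}
\item[(T1)] the circular arcs $s\mapsto\alpha(s)p$, $p\in X$, are embedded, short, and pairwise disjoint;
\item[(T2)] if $\alpha(s)p$ and $\alpha(s')p'$, where $p,p'\in X$, are two vertices of one copy, then $s=s'$.
\end{itemize}
Both hold for all sufficiently small $\ell$, locally uniformly in the allowed vector $\omega$. To see (T2), note that for small $\ell$ the points $p,p'$ must be independent. Then $\langle p,\exp(s\omega)p'\rangle$ has nonzero derivative at $s=0$. So for small $s\ne0$ it avoids the finitely many numbers $\pm\langle q_i,q_j\rangle$.

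\begin{lem}
\label{slide}
Let $f$ be regular and let $\alpha$ be a track starting at a zero. Put $E=\{0\}$, or, if $\alpha(\ell)$ is a zero with the opposite sign and the same label, put $E=\{0,\ell\}$. Suppose that $\alpha([0,\ell])X$ misses $X(P)$ for every level copy $P$ other than $\alpha(e)Q$, $e\in E$. Then $f$ can be changed into a regular function so that:

1) if $E=\{0\}$, the level copy $\alpha(0)Q$ is replaced by $\alpha(\ell)Q$, and the zero $\alpha(\ell)$ gets the sign and the label that $\alpha(0)$ had;

2) if $E=\{0,\ell\}$, both level copies disappear.

No other level copies appear. The remaining zeros move arbitrarily little and keep their signs and labels.
\end{lem}

\begin{proof}
We shall make~\eqref{triple} hold along the whole track and then change the value at the fourth vertex.

\emph{Step 1: the target values.} After a small perturbation, $f$ is injective on $\alpha(e)Y$ for each $e\in E$. Choose a smooth function $t(s)$ with $t(e)=f(\alpha(e)q_1)$ for $e\in E$. Near the arc traced by $p\in X$ use coordinates $(s,v)$, where $s$ is the parameter of rotation about the axis $\rho\omega$, and $v$ is the height along this axis, counted from the arc. Near the first three arcs put
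$$
\varphi_{q_1}=t(s),\qquad\varphi_{q_2}=t(s)+Kv,\qquad\varphi_{q_3}=t(s)+Kv.
$$
These functions satisfy~\eqref{triple} along $\alpha$. The heights of the second and third vertices have differentials proportional to $q_2\times\omega$ and $q_3\times\omega$, which are linearly independent. So for large $K$ the equations~\eqref{triple} have independent differentials along $\alpha$. Fix such a $K$.

Wherever $f$ agrees with these three functions on the arcs and has nearly the same differential, the zeros on $\alpha$ are the roots of
$$
g(s)=f(\alpha(s)q_4)-t(s).
$$
Such a zero is nondegenerate exactly when $g'\ne0$, and its sign is $\sgn g'$ times a factor $\pm1$ independent of $s$.

By Lemma~\ref{germ}, with the germ at the fourth vertex chosen to give the correct sign, we may assume that $f=\varphi_{q_i}$ near $\alpha(e)q_i$ for $i\le3$ and $e\in E$. Then $g$ has a simple root at each $e\in E$. In case 2 the derivatives $g'(0)$ and $g'(\ell)$ have opposite signs.

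Take a small $\delta>0$ and put $I=[-\delta,\ell+\delta]$. For $p\in Y\cup\{q_4\}$ choose smooth functions $\varphi_p=\varphi_p(s)$ so that on $I$:
\begin{itemize}
\item $\varphi_p(s)=f(\alpha(s)p)$ if $\dist(s,E)\le3\delta$;
\item $\varphi_p(s)\ne t(s)$, except when $p=q_4$ and $s\in E$;
\item two of these functions agree only at finitely many $s$, and three never agree.
\end{itemize}
In case 2 this is possible because the labels are equal and the signs are opposite.

\emph{Step 2: prescribing the values on the arcs.} For $k=2,3$ let $J_k$ be the segment $\{s\in I:\dist(s,E)\ge k\delta\}$. Start with the set $C$ formed by the points $\alpha(s)p$, $s\in I$, for which
$$
p\in\{q_1,q_2,q_3\},\ \dist(s,E)\le2\delta,\qquad\text{or}\qquad p\in Y\cup\{q_4\},\ \dist(s,E)\le3\delta.
$$
On $C$ the function already has its target values. We treat the remaining arcs one at a time. The first round consists of the arcs $\Gamma=\alpha(J_3)p$ with $p\in Y\cup\{q_4\}$, and the second of the arcs $\Gamma=\alpha(J_2)p$ with $p=q_1,q_2,q_3$.

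Each time we add $\Gamma$ to $C$, take $H$ greater than $|f|$ and $|\varphi_p|$ on $\Gamma$, and apply Lemma~\ref{clear} with $\mathcal A=\emptyset$. Then we replace $f$ by $(1-\chi)f+\chi\varphi_p$, where $0\le\chi\le1$ equals $1$ near $\Gamma$ and is supported in a sufficiently small neighborhood of $\Gamma$. The arc $\Gamma$ misses $X(P)$ for all level copies $P$, so by the lemma this is harmless. It also preserves the values on the rest of $C$.

We must check condition (i) of Lemma~\ref{clear}. Consider a dangerous copy with at least three vertices in $C$. By (T2) all its vertices in $C$ have the same parameter $s$. So it equals $\alpha(s)P_0$, where $P_0$ is one of the finitely many copies with at least three vertices in $X$. Two of its vertices lie in $C\setminus\Gamma$ and carry equal target values. There are two possibilities.

The two vertices may correspond to points of $\{q_1,q_2,q_3\}$. In the first round this cannot happen, since these points are not yet in $C$ for $s\in J_3$. In the second round it gives $P_0\supset\{q_1,q_2,q_3\}$. The last vertex of $P_0$ then lies in $Y\cup\{q_4\}$ and carries a value different from $t(s)$, a contradiction.

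Otherwise the two vertices correspond to points of $Y\cup\{q_4\}$. This leaves finitely many candidates $(s,P_0)$, determined by the target values alone. The third vertex outside $\Gamma$ can have the same value only if it is not in $C$. A preliminary small perturbation preserving $f|_C$ therefore makes all the candidates non-dangerous, and (i) holds.

\emph{Step 3: moving the roots.} Now $C=\alpha(I)X$, and $f$ has the target values on $C$. Along the first three arcs $df$ is as close to $d\varphi_{q_i}$ as we wish. Put $J=[-\delta/2,\ell+\delta/2]$. Choose a function $\tilde g$ on $I$, equal to $g$ outside a compact subset of the interior of $J$, as follows. In case 1 its only root is $\ell$, and $\tilde g'(\ell)$ has the sign of $g'(0)$. In case 2 it has no roots.

Apply Lemma~\ref{clear} with $\Gamma=\alpha(J)q_4$, $\mathcal A=\{\alpha(s)Q:s\in J\}$, and $H>\max(|t|+|g|+|\tilde g|)$. Condition (ii) holds by construction, and (i) is checked as above. Namely, if $P_0$ contains $q_4$ and two of $q_1,q_2,q_3$, then its last vertex is in $X$, and $\alpha(s)P_0$ is dangerous only for $P_0=Q$. The finitely many coincidences between the values on $Y$ are handled by a perturbation.

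Finally add $\chi(v)(\tilde g(s)-g(s))$ to $f$ near $\Gamma$, where $0\le\chi\le1$, $\chi(0)=1$, and the support of $\chi$ is small. By Lemma~\ref{clear} the level copies meeting the altered region are exactly the sets $\alpha(s)Q$ with $\tilde g(s)=0$. In case 1 the new zero has the required sign. It has the required label because $\varphi_y-t$ does not vanish for $y\in Y$.
\end{proof}

\begin{lem}
\label{cancel}
Suppose that two different level copies of a regular function are represented by zeros $\rho_0,\rho_1$ with opposite signs and equal labels. Then they can be removed, so that the function stays regular, no level copies appear, and the other zeros keep their signs and labels.
\end{lem}

\begin{proof}
First make the sets $X(P)$ of different level copies disjoint. By regularity two level copies $P=\rho Q$ and $P'$ share at most two vertices. Adding small constants to $f$ near two points of $P\setminus P'$ keeps $P'$ in place and moves $\rho$ over a surface. The condition $\rho X\cap X(P')\ne\emptyset$ defines a finite union of circles in $SO(3)$, so it can be avoided. Do this for each pair in turn.

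Let $U$ be the set of rotations $\rho$ such that $\rho X$ misses $X(P)$ for all level copies $P\ne\rho_0Q$. It is the complement of finitely many circles, so it is open and connected, and it contains $\rho_0$. Take a track ending at $\rho_1$, so short that the rest of it lies in $U$, and let $\rho_1'$ be its starting point.

If $\omega_1,\omega_2,\omega_3$ is a basis of allowed vectors, then the products $\rho\exp(s_1\omega_1)\exp(s_2\omega_2)\exp(s_3\omega_3)$ with small $s_j$ fill a neighborhood of $\rho$. Hence $\rho_0$ is joined to $\rho_1'$ by a finite chain of tracks in $U$. Move the zero along this chain using case 1 of Lemma~\ref{slide}. We let the other zeros move so little that the hypothesis of that lemma holds at every step, and that $\rho_1'$ is joined to the new position of $\rho_1$ by a track close to the chosen one. Then apply case 2 of Lemma~\ref{slide}.
\end{proof}

\section{Construction of the initial function}
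\label{initial}

It remains to find a function to which Lemma~\ref{cancel} can be applied until no level copies are left.

\begin{lem}
\label{pairing}
There is a regular function whose level copies split into pairs, each pair being represented by two zeros with opposite signs and equal labels.
\end{lem}

\begin{proof}
\emph{Step 1: counting the level copies.} Let $G$ be the group of rotations preserving $\Omega$; subscripts will denote stabilizers. Let $M$ be the abelian group generated by symbols $[P,V]$, where $V\subset\Omega$ is finite and $P$ is an ordered quadruple of distinct points of $V$, with the following relations. The symbol is alternating in the order of $P$; $[gP,gV]=[P,V]$ for $g\in G$; and $[P,V]=0$ unless $P$ is a copy and $V\subset X(P)$.

Thus $M$ has one cyclic summand, generated by $[Q,Q\cup S]$, for each $G_Q$-orbit of labels $S\subset Y$. The summand is $\mathbb Z/2$ if some element of $G_Q$ preserves $S$ and is an odd permutation of $Q$, and it is $\mathbb Z$ otherwise.

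Define $\sgn_P\rho$ in the same way as the sign of a zero, with an ordered quadruple $P$ in place of $Q$. Write each level copy of a regular function $f$ as $\rho P$ with $P\subset\Omega$. Let $V_+$ consist of $P$ and those of its neighbors where $f\circ\rho$ is greater than on $P$. Summing over the level copies, put
$$
n(f)=\sum\sgn_P\rho\cdot[P,V_+],\qquad m(f)=\sum\sgn_P\rho\sum_{P\subset V\subset V_+}[P,V].
$$
The terms do not depend on the choice of $(\rho,P)$, because translations of $SO(3)$ preserve orientation.

If $n(f)=0$, the required pairing exists. Indeed, a summand $\mathbb Z$ receives equally many level copies of each sign. A summand $\mathbb Z/2$ receives an even number of level copies, each of which is represented by zeros of both signs with the given label. Moreover $m(f)=0$ implies $n(f)=0$, as one sees by looking at the nonzero components of $n(f)$ with the largest $|V|$. So we look for $f$ with $m(f)=0$.

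For an ordered five-point set $W=(w_1,\dots,w_5)\subset V$ let $W_i$ be $W$ with $w_i$ omitted. Let $R\subset M$ be generated by the elements
$$
r(W,V)=\sum_{i=1}^5(-1)^i[W_i,V].
$$
By (H2) at most two terms of this sum are nonzero. Hence $M/R$ has a presentation in which every relation is $a=0$ or $a=\pm b$ for generators $a,b$. It is therefore a direct sum of groups $\mathbb Z$ and $\mathbb Z/2$.

\emph{Step 2: if $m(f)\in2M$, then $m(f)\in R$.} Perturb $f$ so that the map $\rho\mapsto(f(\rho p))_{p\in X}$ is transversal to all partial diagonals of $\mathbb R^X$. Let $V\subset\Omega$ be a rotated image of a subset of $X$, and let $P\subset V$ be any ordered quadruple. Denote by $\mu(P,V)$ the sum of $\sgn_P\rho$ over the rotations for which $f\circ\rho$ attains its minimum on $V$ exactly at the points of $P$.

For an ordered triple $T\subset V$, the rotations for which the minimum is attained at all points of $T$ form a compact oriented $1$-manifold. Counting its boundary points gives $\sum_{p\in V\setminus T}\mu((T,p),V)=0$. So the numbers $\mu(P,V)$ are the coefficients of a $3$-cycle in the simplex with vertex set $V$. This cycle is a boundary, and therefore
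$$
c_V=\sum_{P\subset V}\mu(P,V)[P,V]\in R,
$$
where each four-point subset is taken with one ordering. In $M\otimes\mathbb Q$ we have
$$
m(f)=\frac1{|G_Q|}\sum_{Q\subset V\subset X}\mu(Q,V)[Q,V]=\sum_{(P,V)\bmod G}\frac{\mu(P,V)[P,V]}{|G_P\cap G_V|}=\sum_{V\bmod G}\frac{c_V}{|G_V|}.
$$
Thus $m(f)$ has finite order in $M/R$. If $m(f)=2m'$, then $m'$ also has finite order in $M/R$. This order is at most $2$ by Step~1, so $m(f)\in R$.

\emph{Step 3: a function with $m(f)\in2M$.} Assume that $\Omega$ is horizontal. If $\mathcal S=S^2$, put $f_0=z$ and let $\phi$ be the longitude on $\Omega$. If $\mathcal S=\RP^2$, put $f_0=xy$ and let $\phi$ be twice the longitude. Call the linear combinations of $1,\cos\phi,\sin\phi$ \emph{affine functions}. They interpolate any values at three points of $\Omega$ in a unique way. In both cases
$$
(f_0\circ\rho)|_\Omega=\xi_0(\rho)+\xi_1(\rho)\cos\phi+\xi_2(\rho)\sin\phi,
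$$
and $0$ is a regular value of $\xi=(\xi_1,\xi_2)$. For $f_0=z$ the map $\xi$ is proportional to the horizontal projection of $\rho^{-1}e_3$, and it vanishes when $\rho\Omega$ is horizontal. For $f_0=xy$ it vanishes when $\rho\Omega$ is one of the lines $x=0$, $y=0$. On a nearby line $x=ay+bz$ the form becomes $ay^2+byz$, which gives the regularity.

The set $O=\xi^{-1}(0)$ is a finite union of circles $\theta\mapsto\rho\exp(\theta e_3)$. Orient it so that $\xi_1$, $\xi_2$ and a positive coordinate on $O$ orient $SO(3)$ positively. For a function $u$ on $\mathcal S$, an ordered quadruple $P\subset\Omega$, and $\rho\in O$, put
$$
D_P(\rho)=\det\bigl(1,\ \cos\phi(p),\ \sin\phi(p),\ u(\rho p)\bigr)_{p\in P}.
$$
It vanishes exactly when $u\circ\rho$ agrees on $P$ with an affine function $\lambda$. Call $u$ \emph{good} if all roots of $D_Q$ are simple and at each of them $u\circ\rho-\lambda$ has no zeros on $Y$.

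Let $u$ be good and let $f=f_0+\epsilon u$ with small $\epsilon>0$. At a zero the function $\xi_1\cos\phi+\xi_2\sin\phi+\epsilon u\circ\rho$ is constant on $Q$, so $\xi/\epsilon$ is bounded. Substitute $\xi=\epsilon\eta$, divide by $\epsilon$, and apply the implicit function theorem at $\epsilon=0$. It follows that $f$ is regular and that its zeros correspond to the roots of $D_Q$. The sign of a zero is $\sgn D_Q'$, and its label is the part of $Y$ where $u\circ\rho>\lambda$. We write $m_u$ for $m(f)$.

Take $u=x^2$ on $S^2$ and $u=z^4$ on $\RP^2$. For $\rho\in O$ the function $(u\circ\rho)|_\Omega$ is affine plus $a\cos(2\phi+\psi)$, where $a\ne0$ is constant and $\psi$ changes at constant nonzero speed along each circle of $O$. So $D_Q$ is a linear combination of $\cos\psi$ and $\sin\psi$. It is not identically zero, because trigonometric polynomials of degree at most $2$ interpolate any values at four points. A nonzero polynomial of this kind cannot have five roots. Hence $u$ is good.

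Now define a rotation $\kappa$. If $\Omega$ is a non-great circle of $S^2$, it is the half-turn about the $x$-axis. If $\Omega$ is a great circle of $S^2$, it is the half-turn about the $z$-axis. If $\mathcal S=\RP^2$, it is $(x,y,z)\mapsto(y,x,-z)$. In all cases $u\circ\kappa=u$ and $\xi(\kappa\rho)=\pm\xi(\rho)$. So $\rho\mapsto\kappa\rho$ preserves the orientation of $O$, the roots of $D_Q$, their signs, and their labels. No copy $\rho Q$ with $\rho\in O$ is invariant under $\kappa$: in the first and third cases $\kappa$ interchanges the two circles $\rho\Omega$, and in the second case $Q$ has no antipodal pair. Thus the terms of $m_u$ come in equal pairs. By Step~2, $m_u\in R$.

\emph{Step 4: correcting the count.} We show that for any five-point set $W$ in a finite set $V\subset\Omega$, any good $u$ can be replaced by another good function so that $m_u$ changes by
\begin{equation}
\label{move}
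\pm\sum_{W\subset V'\subset V}r(W,V'),
\end{equation}
with either sign. By induction on $|V|$ these elements generate $R$. So finitely many such replacements give $m_u=0$ and finish the proof.

Let $B$ be the union of $V$ and the sets $X(W_i)$ for those $W_i$ that are copies. Let $\mathcal P$ be the finite family of copies $P\subset\Omega$ with $X(P)\cap B\ne\emptyset$. Let $B'$ be the union of $B$ and the sets $X(P)$, $P\in\mathcal P$. Choose $\rho_0\in O$ so that $\rho_0B$ meets no circle $\rho\Omega$, $\rho\in O$, other than $\rho_0\Omega$. After a small perturbation of $u$, the vector $v_0=(u(\rho_0p))_{p\in B'}$ is not affine on any four points of $B'$.

Put $\rho_\theta=\rho_0\exp(\theta e_3)$. Take a smooth loop $\gamma:[-1,1]\to\mathbb R^B\subset\mathbb R^{B'}$, equal to $0$ near its ends. For small $\delta>0$ add $\gamma_p(\theta/\delta)$ to $u$ at the points $\rho_\theta p$, where $p\in B$ and $|\theta|\le\delta$. Extend this change smoothly to $\mathcal S$, keeping $u$ unchanged elsewhere on the circles $\rho\Omega$, $\rho\in O$.

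Only the copies $\rho_\theta P$ with $P\in\mathcal P$ and $|\theta|\le\delta$ are affected, and none of them contributed to $m_u$ before. As $\delta\to0$, the vector $(u(\rho_{\delta\tau}p))_{p\in B'}$ tends to $v_0+\gamma(\tau)$ in $C^1$. Suppose that this loop crosses the hyperplanes $D_P=0$, $P\in\mathcal P$, transversally, and is never affine on five points. Then for small $\delta$ the new function is good, and the change of $m_u$ is the sum of the contributions of the crossings. By the choice of $v_0$, a generic path in $v_0+\mathbb R^B$ has these two properties.

Choose $v_*\in v_0+\mathbb R^B$ that equals an affine function $\lambda$ on $W$, is greater than $\lambda$ on $V\setminus W$, and is less than $\lambda$ on $B\setminus V$. If $\lambda$ and the values on $B\setminus W$ are generic, then $v_*$ is not affine on any four points that are not all in $W$. Let our loop follow a generic path from $v_0$ to a point near $v_*$, go once around a small circle centered at $v_*$ in the plane of the coordinates $w_1,w_2$, and return along the same path. The contributions of the two passages along the path cancel.

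It remains to compute the contribution of the circle. Project it to the quotient of $\mathbb R^W$ by the affine functions. This is a plane with the area form $v\wedge v'=\det(1,\cos\phi,\sin\phi,v,v')$, and the circle becomes an ellipse around the origin. Let $\mathbf 1_i$ be the indicator function of $w_i$. Then $D_{W_i}(v)=(-1)^i\,\mathbf 1_i\wedge v$, so $D_{W_i}$ vanishes twice on the ellipse. On the ray through $\mathbf 1_i$ its derivative has the sign of $(-1)^i\,v\wedge\dot v$, and the value at $w_i$ is above the interpolating affine function. On the opposite ray the derivative has the other sign, and the value at $w_i$ is below. At both crossings a point of $B\setminus W$ is above exactly when it belongs to $V$. The sign of $v\wedge\dot v$ is constant, so up to a common sign the total contribution is
$$
\sum_{i=1}^5(-1)^i\Bigl(\sum_{W_i\subset V'\subset V}[W_i,V']-\sum_{W_i\subset V'\subset V\setminus\{w_i\}}[W_i,V']\Bigr).
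$$
This is~\eqref{move}, and reversing the circle reverses the sign.
\end{proof}

\section{The proofs of the theorems}

The pentagon enters through the following fact, which is needed to verify (H2).

\begin{lem}
\label{five}
If a set $W$ of five points on a circle has three congruent four-point subsets, then $W$ is a regular pentagon.
\end{lem}

\begin{proof}
Let the circle be the unit circle in $\mathbb C$, and let the subsets be obtained by omitting $a$, $b$, and $c$. Put $s_k=\sum_{w\in W}w^k$. The congruence gives
$$
|s_k-a^k|=|s_k-b^k|=|s_k-c^k|.
$$
Hence $s_1=0$.

Suppose that two of $a,b,c$ are opposite, say $b=-a$. The other three points $c,d,e$ have zero sum and so form an equilateral triangle. Then $W\setminus\{c\}=\{a,-a,d,e\}$, being congruent to $W\setminus\{a\}$, also contains an equilateral triangle. That triangle contains $d$ and $e$, and therefore $c$, which is absurd.

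So $a^2,b^2,c^2$ are distinct, and $s_2=0$. The elementary symmetric functions of $W$ now satisfy $\sigma_1=\sigma_2=0$ and $\sigma_{5-j}=\sigma_5\overline{\sigma_j}$. Thus $W$ is the set of roots of $w^5-\sigma_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sets of type 1 are Knaster sets by Livesay's theorem~\cite{liv}. For type 2 this is Makeev's result~\cite{mak}; we include the short argument. Let $W\supset Q$ be the pentagon. If $f$ is not constant on any $\rho W$, then $\rho\mapsto(f\circ\rho)|_W$ defines a map from $SO(3)$ to the unit sphere $S^3$ of the quotient of $\mathbb R^W$ by the constants. Lift the rotation of the pentagon to an element of order $5$ of the double cover $S^3$ of $SO(3)$. We obtain a map $S^3\to S^3$ commuting with free actions of $\mathbb Z/5$. Such a map is not null-homotopic~\cite{dold}, so it is onto. In particular it attains the direction of the indicator function of $W\setminus Q$, and at that point $f$ is constant on $\rho Q$.

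Now let $Q$ be non-exceptional and of neither type. If it does not lie on a circle, a linear function is a counterexample. If it lies on a circle and contains an antipodal pair, Lemma~\ref{antipodal} applies. So assume that $Q$ lies on a circle and has no antipodal pair. If (H1) holds, take $\mathcal S=S^2$. Condition (H2) then follows from Lemma~\ref{five}.

If (H1) fails, then $-q$ is a neighbor of $Q$ for some $q\in Q$. No copy contains both $q$ and $-q$, so $T\cup\{-q\}$ is a copy, where $T=Q\setminus\{q\}$. Hence the circle is great. Comparing the distances in the two copies, we see that the three spherical distances from $q$ to $T$ form a multiset invariant under $d\mapsto\pi-d$. So one of them is $\pi/2$. In this case take $\mathcal S=\RP^2$ and replace $Q$ by its image, which consists of four distinct points of a line. Here (H1) is automatic. A regular pentagon on a projective line has only the distances $\pi/5$ and $2\pi/5$, so (H2) again follows from Lemma~\ref{five}.

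In both cases take the function given by Lemma~\ref{pairing} and remove its level copies pair by pair using Lemma~\ref{cancel}. After lifting to $S^2$ if necessary, we get a smooth function that is non-constant on every $\rho Q$. Since $SO(3)$ is compact, a sufficiently close polynomial approximation has the same property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-table}]
All inscribed squares with side $d$ are rotated images of one another, and for $d<\sqrt2$ they do not lie on great circles. So Theorem~\ref{main} applies.

In this case most of Section~\ref{initial} is not needed. By Step~3 of Lemma~\ref{pairing}, the function $z+\epsilon x^2$ is regular and has exactly two level squares, one around each pole. The labels are empty, and a cyclic shift of the vertices reverses the sign of a zero. A single application of Lemma~\ref{cancel} removes both squares.
\end{proof}

\end{document}
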